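\documentclass[12pt,fleqn]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\a{\mathfrak{a}}
\def\R{{\bf R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\begin{center}
Optimal Root-by-Root Bounds for Radial Dunkl and Heat Kernels of Type $A_n$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Graczyk and Sawyer estimated the flat spherical functions of complex type $A_n$ up to unspecified constants depending on $n$. We remove these constants. The spherical function lies between two explicit products over the positive roots, whose factors do not depend on the rank and cannot be improved. For every multiplicity $k\ge1$ we obtain the optimal lower bound and an asymptotically exact upper bound. We also estimate the best constants in the theorem of Graczyk and Sawyer, and treat the complex types $B_n$ and $C_n$.
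\end{abstract}

\section{Introduction and notations}

Estimates of radial Dunkl heat kernels amount to estimates of the spherical function $\psi_\lambda(X)$ that are uniform in both variables. For the root system $A_n$ with multiplicity $k=1$, Graczyk and Sawyer \cite[Theorem 3.1]{GS1} proved that, in the closed Weyl chamber,
\begin{equation}\label{GS}
\psi_\lambda(X)\asymp\frac{e^{\langle\lambda,X\rangle}}{\prod_{i<j}(1+u_{ij})},\qquad u_{ij}=(\lambda_i-\lambda_j)(x_i-x_j).
\end{equation}
They extended this to all $k>0$ in \cite{GS2}. Related uniform bounds are in \cite{AT,DH,La,LZ}. The constants in such estimates may depend on the root system. Thus \eqref{GS} gives no information as $n$ grows, and it does not give the leading term of $\psi_\lambda(X)$ in any limit. For explicit inequalities on the underlying determinant $\det[e^{\lambda_ix_j}]$, see Floater \cite{Fl}.

We show that no constants are needed once each root is weighted by its height $j-i$. In its simplest form our result reads, for $k=1$ and all $n$,
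\begin{equation}\label{simple}
\frac{e^{\langle\lambda,X\rangle}}{\prod_{i<j}\bigl(1+\frac{u_{ij}}{j-i}\bigr)}
\le\psi_\lambda(X)\le
\frac{e^{\langle\lambda,X\rangle}}{\prod_{i<j}\max\bigl(1,\frac{u_{ij}}{j-i}\bigr)}.
\end{equation}
Theorem \ref{main} replaces both factors by optimal ones, and Theorem \ref{maink} treats all $k\ge1$ by a different method. Theorem \ref{best} shows that the best lower constant in \eqref{GS} is $1$ and that the best upper constant is $1!\,2!\cdots n!\,e^{\Theta(n)}$.

Let $\a^+=\{x_1>\dots>x_{n+1}\}\subset\R^{n+1}$, $\pi(X)=\prod_{i<j}(x_i-x_j)$ and $\tr X=\sum x_i$. \emph{In any expression indexed by a pair $i<j$, the letter $h$ stands for $j-i$.} We write $\psi(\lambda;X)=\psi_\lambda(X)$ for the $W$-invariant Dunkl kernel of type $A$ in any number of variables, with $\psi=1$ for empty arguments. We put
\[
F(\lambda;X)=e^{-\langle\lambda,X\rangle}\,\psi(\lambda;X).
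\]
The function $\psi$ is entire, positive for real arguments, and symmetric in the entries of each argument. For $c\in\R$, added to every entry in the last formula,
\begin{equation}\label{sym}
\psi(\lambda;X)=\psi(X;\lambda),\quad \psi(c\lambda;X)=\psi(\lambda;cX),\quad \psi(\lambda+c;X)=e^{c\tr X}\psi(\lambda;X).
\end{equation}
We use the iterative formula of \cite{Sa} (see also \cite{OO,GS2}). For $X\in\a^+$, $\lambda\in\R^n$ and $a\in\R$,
\begin{equation}\label{iter}
\psi(\lambda,a;X)=\int e^{a(\tr X-\tr Y)}\,\psi(\lambda;Y)\,\nu_X(dY).
\end{equation}
Here $\nu_X$ is the probability measure on $\{Y\in\R^n:x_{i+1}<y_i<x_i\}$ with density proportional to $\pi(Y)\prod_{i,j}|x_i-y_j|^{k-1}$.

Finally, $(a)_s=\Gamma(a+s)/\Gamma(a)$, and $M(a,b;u)=\sum_{m\ge0}\frac{(a)_m\,u^m}{(b)_m\,m!}$ is Kummer's function. For $e_1=(1,0,\dots,0)\in\R^{n+1}$ and $u\in\R$, the series \eqref{series} recalled below reduces to
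\begin{equation}\label{rankone}
\psi(e_1;ue_1)=M(k,(n+1)k;u).
\end{equation}

\section{Optimal estimates in the complex case $A_n$}\label{complex}

In this section $k=1$. For $h\ge1$ let
\[
M_h(u)=M(1,h;u),\qquad L_h(u)=M_{h+1}(-u),\qquad U_h(u)=\frac{M_{h+1}(u)}{M_h(u)}.
\]
The power series gives $M_1(u)=e^u$ and
\begin{equation}\label{Mh}
M_h(u)=1+\frac uh\,M_{h+1}(u),\qquad uM_h'(u)=(u-h+1)M_h(u)+h-1.
\end{equation}

\begin{theorem}\label{main}
For every $n\ge1$ and $\lambda,X\in\overline{\a^+}$,
\begin{equation}\label{MAIN}
\prod_{i<j}L_h(u_{ij})\le e^{-\langle\lambda,X\rangle}\psi_\lambda(X)\le\prod_{i<j}U_h(u_{ij}).
\end{equation}
In particular \eqref{simple} holds. The factors are optimal in the following sense.
\begin{itemize}
\item[(a)] If the lower bound holds for all $n$ with functions $\tilde L_h$ on $[0,\infty)$ such that $\tilde L_h(0)=1$, then $\tilde L_h\le L_h$ for all $h$.
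\item[(b)] If the upper bound holds for all $n$ with functions $0\le\tilde U_h\le U_h$ on $[0,\infty)$, then $\tilde U_h=U_h$ for all $h$.
\end{itemize}
\end{theorem}

Let $p_t^W$ be the radial heat kernel with respect to $\pi(Y)^2dY$ on $\a^+$, and let $g_t$ be the Gaussian kernel of $e^{t\Delta}$ on $\R^{n+1}$. The standard relation between $p_t^W$ and $\psi$ (see \cite[Section 2]{GS1}) then reads $p_t^W(X,Y)=g_t(X-Y)\,F(X;Y/2t)/\prod_{i<j}(2th)$. This gives the following.

\begin{corollary}
For all $n\ge1$, $t>0$ and $X,Y\in\overline{\a^+}$, with $v_{ij}=(x_i-x_j)(y_i-y_j)$,
\[
\frac{g_t(X-Y)}{\prod_{i<j}(2th+v_{ij})}\le p_t^W(X,Y)\le\frac{g_t(X-Y)}{\prod_{i<j}\max(2th,v_{ij})}.
\]
\end{corollary}

On the curved complex space, the spherical function and the heat kernel are explicit multiples of the flat ones \cite[Section 2]{GS1}. The bounds therefore carry over without loss.

\subsection{Exact factorization for $A_n$}

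Write $\psi_{[i,j]}=\psi(\lambda_i,\dots,\lambda_j;x_i,\dots,x_j)$ and
\[
\Theta_{ij}=\frac{\psi_{[i,j]}\,\psi_{[i+1,j-1]}}{\psi_{[i,j-1]}\,\psi_{[i+1,j]}}\qquad(i<j).
\]
Telescoping first in $i$ and then in $j$, we get
\begin{equation}\label{fact}
F(\lambda;X)=\prod_{i<j}\Theta_{ij}.
\end{equation}
An approximate recursion with the same four-term shape appears in \cite[Proposition 3.5]{GS1}. We shall bound each $\Theta_{ij}$ separately.

In $n+1$ variables, the Harish-Chandra--Itzykson--Zuber formula is
\begin{equation}\label{HC}
\psi(\lambda;X)=\frac{1!\,2!\cdots n!}{\pi(\lambda)\pi(X)}\,\det[e^{\lambda_ix_j}].
\end{equation}
Note that $1!\,2!\cdots n!=\prod_{i<j}h$. For $\mu,Z\in\R^{n-1}$, the Desnanot--Jacobi identity becomes
\begin{align}
&\psi(a,\mu;b,Z)\,\psi(a',\mu;b',Z)-\psi(a,\mu;b',Z)\,\psi(a',\mu;b,Z)\nonumber\\
&\qquad=\frac{(a-a')(b-b')}{n}\,\psi(a,a',\mu;b,b',Z)\,\psi(\mu;Z).\label{DJ}
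\end{align}
Dividing by $a-a'$ and letting $a'\to a$, we obtain
\begin{equation}\label{DJ2}
\partial_a\log\frac{\psi(a,\mu;b,Z)}{\psi(a,\mu;b',Z)}
=\frac{b-b'}{n}\,\frac{\psi(a,a,\mu;b,b',Z)\,\psi(\mu;Z)}{\psi(a,\mu;b,Z)\,\psi(a,\mu;b',Z)}.
\end{equation}
In particular $\partial_{\lambda_i}\log\psi(\lambda;X)$ increases with each $x_j$. This use of the identity is known; see Richards \cite{Ri}.

\begin{proposition}\label{mono}
Let $\lambda,X\in\R^m$ and $a,b\in\R$. The quotient $\psi(\lambda,a;X,b)/\psi(\lambda;X)$ is nonincreasing in each $\lambda_i$ if $b\le\min x_j$. It is nondecreasing in each $\lambda_i$ if $b\ge\max x_j$.
\end{proposition}

\begin{proof}
In the first case we may assume, by symmetry and continuity, that $x_1>\dots>x_m>b$. By \eqref{iter}, the quotient is an integral of $\psi(\lambda;Y)/\psi(\lambda;X)$ against a positive measure which does not depend on $\lambda$. On its support $y_j\le x_j$ for all $j$, so the integrand is nonincreasing in $\lambda_i$ by \eqref{DJ2}. In the second case $y_j\ge x_j$ for all $j$, and the monotonicity is reversed.
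\end{proof}

The next proposition is the main step. Its proof shows that a cross-ratio of spherical functions satisfies two differential inequalities involving no other unknown.

\begin{proposition}\label{local}
Let $\lambda,X\in\overline{\a^+}$, $i<j$ and $q_{ij}=1-u_{ij}\Theta_{ij}/h$. Then
\[
\frac1{M_h(u_{ij})}\le q_{ij}\le M_h(-u_{ij}),\qquad L_h(u_{ij})\le\Theta_{ij}\le U_h(u_{ij}).
\]
\end{proposition}

\begin{proof}
It suffices to treat $(i,j)=(1,n+1)$ and, by continuity, $u=u_{1,n+1}>0$. By \eqref{sym} we may take $\lambda=(1,\mu,0)$ and $X=(u,Z,0)$, with $\mu\in[0,1]^{n-1}$ and $Z\in[0,u]^{n-1}$. Put
\begin{align*}
&A=\psi(1,\mu;u,Z),\qquad A'=\psi(0,\mu;0,Z),\\
&B=\psi(1,\mu;0,Z),\qquad B'=\psi(0,\mu;u,Z),
\end{align*}
and let $C=AA'/(BB')$ and $D=AA'-BB'$. By \eqref{DJ}, $D=\frac un\,\psi(\lambda;X)\psi(\mu;Z)>0$. Hence $q:=q_{1,n+1}=1/C$.

\medskip\noindent\emph{Step 1.} For $1\le l\le n-1$, let $d_l=\partial_{\mu_l}\log(A/B)$ and $d_l'=\partial_{\mu_l}\log(B'/A')$. We claim that
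\begin{equation}\label{dl}
d_l,\ d_l'\in[\,1-1/C,\ C-1\,].
\end{equation}
Let $\hat\mu$ be $\mu$ with $\mu_l$ removed, and define
\begin{align*}
&f_a(s)=\psi(s,a,\mu;u,0,Z)\quad(a=0,1),&& r(s)=\psi(s,\hat\mu;Z),\\
&g_+(s)=\psi(s,\mu;u,Z),&& g_-(s)=\psi(s,\mu;0,Z).
\end{align*}
By Proposition \ref{mono}, $f_a/g_-$ and $g_+/r$ are nondecreasing, while $f_a/g_+$ and $g_-/r$ are nonincreasing. So the logarithmic derivatives of $f_0$, $f_1$ and $r$ all lie between those of $g_-$ and $g_+$. Integrating over $[0,\mu_l]$ and $[\mu_l,1]$, we see that both numbers
\[
E=\frac{f_1(\mu_l)}{f_1(0)}\,\frac{r(1)}{r(\mu_l)},\qquad
E'=\frac{r(\mu_l)}{r(0)}\,\frac{f_0(1)}{f_0(\mu_l)}
\]
lie between $g_-(1)/g_-(0)=B/A'$ and $g_+(1)/g_+(0)=A/B'$. Now $D=\frac un f_1(0)r(\mu_l)=\frac un f_0(1)r(\mu_l)$, so \eqref{DJ2} gives
\[
d_l=\frac un\,\frac{f_1(\mu_l)\,r(1)}{AB}=\frac{DE}{AB},\qquad
d_l'=\frac un\,\frac{f_0(\mu_l)\,r(0)}{A'B'}=\frac{D}{A'B'E'}.
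\]
Both therefore lie between $D/(AA')=1-1/C$ and $D/(BB')=C-1$.

\medskip\noindent\emph{Step 2.} Fix $\mu$ and $Z/u$, and regard $C$ as a function of $u$. Then $C(0)=1$. By \eqref{sym}, $u\,d/du$ acts on each of $A,A',B,B'$ as the Euler operator in the spectral variables. Also by \eqref{sym}, the $n$ spectral partial derivatives of $\log(A/B)$ add up to $u$. Thus
\[
u\frac{d}{du}\log\frac AB=u-\sum_l d_l+\sum_l\mu_ld_l,\qquad
u\frac d{du}\log\frac{B'}{A'}=\sum_l\mu_ld_l'.
\]
Subtracting,
\[
\frac{uC'(u)}{C(u)}=u-\sum_{l=1}^{n-1}\bigl((1-\mu_l)\,d_l+\mu_l\,d_l'\bigr).
\]
Each summand lies in the interval \eqref{dl}. The two endpoints give
\[
uC'\le(u-n+1)\,C+n-1,\qquad uq'\le(-u-n+1)\,q+n-1.
\]
By \eqref{Mh}, the functions $u^{n-1}e^{-u}\bigl(C-M_n(u)\bigr)$ and $u^{n-1}e^{u}\bigl(q-M_n(-u)\bigr)$ are then nonincreasing. They vanish at $0$, so $1/M_n(u)\le q\le M_n(-u)$. Since $\Theta_{1,n+1}=n(1-q)/u$, the first identity in \eqref{Mh} gives the bounds on $\Theta_{1,n+1}$.
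\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Formula \eqref{fact} and Proposition \ref{local} give \eqref{MAIN}. For $u\ge0$,
\[
L_h(u)=h\int_0^1(1-s)^{h-1}e^{-us}\,ds\ge h\int_0^1(1-s)^{h-1+u}\,ds=\frac h{h+u}.
\]
Comparing the series gives $U_h(u)\le1$, and \eqref{Mh} gives $uU_h(u)\le h$. This proves \eqref{simple}.

For optimality take $\lambda=e_1$. If $X=(u,\dots,u,0)$, then $u_{1,n+1}=u$ and all other $u_{ij}$ vanish. By \eqref{sym} and \eqref{rankone}, $F=L_n(u)$, which proves (a). If $X=ue_1$, then $u_{1j}=u$ for all $j>1$ and the other $u_{ij}$ vanish. Here $F=e^{-u}M_{n+1}(u)=U_1(u)\cdots U_n(u)$, which proves (b).
\end{proof}

\section{The Dunkl setting with multiplicity $k\ge1$}

\begin{theorem}\label{maink}
Let $k\ge1$ be real. For all $n\ge1$, $\lambda,X\in\overline{\a^+}$ and $\tau>0$,
\begin{equation}\label{MAINk}
\prod_{i<j}M(k,(h+1)k;-u_{ij})\le e^{-\langle\lambda,X\rangle}\psi_\lambda(X)\le\prod_{i<j,\ u_{ij}\ge\tau}\frac{(hk)_k}{u_{ij}^{\,k}}.
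\end{equation}
The lower bound is optimal in the sense of Theorem \ref{main}(a), and none of the constants $(hk)_k$ can be decreased. The upper bound is false for every $0<k<1$.
\end{theorem}

We have $M(k,(h+1)k;-u)\sim(hk)_k\,u^{-k}$ as $u\to\infty$. Taking $\tau=1$, we see that the two bounds agree asymptotically in all the following regimes.

\begin{corollary}
Fix $n$ and $k\ge1$. Let $\lambda,X\in\overline{\a^+}$ vary so that each $u_{ij}$ tends either to $0$ or to $\infty$. Then
$\psi_\lambda(X)\sim e^{\langle\lambda,X\rangle}\prod_{u_{ij}\to\infty}(hk)_k\,u_{ij}^{-k}$.
\end{corollary}

\subsection{A random partition}

Let $\mathcal P_n$ be the set of partitions with at most $n$ parts, and let $P_\kappa$ be the monic Jack polynomial with parameter $1/k$. For a box $s$ of $\kappa$, let $y_\kappa(s)=\mathrm{arm}(s)+k\,\mathrm{leg}(s)$. Put
\[
\beta(y)=\frac{y+k}{y+1},\qquad b_\kappa=\prod_{s\in\kappa}\beta(y_\kappa(s)),\qquad [a]_\kappa=\prod_i\,(a-(i-1)k)_{\kappa_i}.
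\]
We use the following facts from \cite[Chapter VI, Sections 4, 6, 7 and 10]{Ma}.
\begin{itemize}
\item[(J1)] $P_\kappa$ is a nonnegative combination of monomial symmetric functions indexed by partitions dominated by $\kappa$. In $n$ variables, $P_\kappa=0$ unless $\kappa\in\mathcal P_n$, and $P_{\kappa+1^n}=x_1\cdots x_nP_\kappa$. Appending a zero variable does not change $P_\kappa$.
\item[(J2)] We have
\[
P_\kappa(x_1,\dots,x_n)=\sum_\sigma c_{\kappa/\sigma}\,x_n^{|\kappa|-|\sigma|}P_\sigma(x_1,\dots,x_{n-1}),
\]
summed over $\sigma\in\mathcal P_{n-1}$ with $\kappa_{i+1}\le\sigma_i\le\kappa_i$. Here $c_{\kappa/\sigma}$ is the product of $\beta(y_\sigma(s))/\beta(y_\kappa(s))$ over the boxes $s\in\sigma$ whose column does not meet $\kappa/\sigma$.
\item[(J3)] $(\tr X)P_\kappa(X)=\sum_{i=1}^nw_i(\kappa)P_{\kappa+e_i}(X)$. Here $w_i(\kappa)=0$ if $\kappa+e_i$ is not a partition, and otherwise
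\[
w_i(\kappa)=\prod_{l<i}\Bigl(1-\frac{k(k-1)}{\delta_{li}(\delta_{li}-1)}\Bigr)>0,\qquad \delta_{li}=\kappa_l-\kappa_i+k(i-l).
\]
\end{itemize}
For $\lambda,X\in\R^n$ we also have the expansion \cite{BF,OO}
\begin{equation}\label{series}
\psi(\lambda;X)=\sum_{\kappa\in\mathcal P_n}\frac{b_\kappa}{[nk]_\kappa}\,P_\kappa(\lambda)\,P_\kappa(X).
\end{equation}

In this subsection $k\ge1$, $\lambda_1>\dots>\lambda_n>0$ and $x_1\ge\dots\ge x_n\ge0$. We write $u_i=\lambda_ix_i$ and $h_i=n+1-i$. The terms of \eqref{series}, divided by their sum, define a probability $\PP_{\lambda,X}$ on $\mathcal P_n$. Comparing the series in $n$ and in $n+1$ variables gives
\begin{equation}\label{R}
\frac{\psi(\lambda,0;X,0)}{\psi(\lambda;X)}=\EE_{\lambda,X}\,\Phi(\kappa),
\end{equation}
where, for any vector $m$ of $n$ nonnegative integers,
\[
\Phi(m)=\prod_{i=1}^n\frac{(h_ik)_{m_i}}{(h_ik+k)_{m_i}}=\prod_{i=1}^n\frac{(h_ik)_k}{(h_ik+m_i)_k}.
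\]

By (J3), the formula
\[
\Pi(\kappa,\kappa+e_i)=\frac{w_i(\kappa)\,P_{\kappa+e_i}(\lambda)}{(\tr\lambda)\,P_\kappa(\lambda)}
\]
defines a Markov chain on $\mathcal P_n$. Chains of this kind appear in \cite{OC} for $k=1$ and in \cite{GoS} for general $k$.

\begin{proposition}\label{rate}
For $\kappa\in\mathcal P_n$ and $1\le p\le n$,
\[
\sum_{i\le p}\Pi(\kappa,\kappa+e_i)\ge\frac{\lambda_1+\dots+\lambda_p}{\tr\lambda}.
\]
\end{proposition}

\begin{proof}
Let $i\le p<j$. If one can add a box in row $j$ and then in row $i$, the opposite order is also possible. In that case $w_i(\kappa+e_j)=w_i(\kappa)$ and, because $k\ge1$, $w_j(\kappa+e_i)\ge w_j(\kappa)$. So the order ``$i$ then $j$'' is at least as likely as ``$j$ then $i$''.

Let $I_r$ be the row of the box added at step $r$. We have shown that $\PP(I_2\le p)\le\PP(I_1\le p)$ for every initial state. By the Markov property, $\PP(I_r\le p)$ is nonincreasing in $r$. Let $\kappa^{(r)}$ be the chain started at $\kappa$, and put $S(\kappa)=\kappa_1+\dots+\kappa_p$. Then
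\begin{equation}\label{avg}
r\,\PP(I_1\le p)\ge\EE\,S(\kappa^{(r)})-S(\kappa).
\end{equation}
By (J1), the operator $\mathcal D=\sum_{i\le p}\lambda_i\partial_{\lambda_i}$ satisfies $0\le\mathcal DP_\sigma\le S(\sigma)P_\sigma$ for every $\sigma$. Apply $\mathcal D$ to the Jack expansion of $(\tr\lambda)^rP_\kappa(\lambda)$, and divide by this product. We obtain
\[
r\,\frac{\lambda_1+\dots+\lambda_p}{\tr\lambda}\le\EE\,S(\kappa^{(r)}).
\]
Insert this in \eqref{avg}, divide by $r$ and let $r\to\infty$.
\end{proof}

Put $T_p(\kappa)=\sum_{i>p}\kappa_i$. Write $\kappa\preceq\sigma$ if $T_p(\kappa)\le T_p(\sigma)$ for $0\le p\le n$, and let $m^*$ denote the decreasing rearrangement of $m$. For $k=1$ and constant $X$, the next result is the familiar fact that the Robinson--Schensted shape of a word dominates its content.

\begin{proposition}\label{coupling}
One can couple $\kappa\sim\PP_{\lambda,X}$ with a vector $m$ of independent Poisson variables of means $u_1,\dots,u_n$ so that $\kappa\preceq m^*$.
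\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$, $\kappa$ is itself Poisson of mean $u_1$.

Suppose first that $X=(X',0)$. By \eqref{sym} and \eqref{iter}, $\psi(\lambda;X)=\int\psi(\mu;X')\,\nu_\lambda(d\mu)$. Comparing the coefficients of $P_\kappa(X')$ shows that $\PP_{\lambda,X}$ is a mixture of the laws $\PP_{\mu,X'}$, with $\lambda_{i+1}<\mu_i<\lambda_i$. Each of these laws admits the required coupling: use the induction hypothesis, then add independent Poisson variables of means $(\lambda_i-\mu_i)x_i$. By Strassen's theorem \cite{St}, a coupling exists exactly when $\PP(\kappa\in E)\le\PP(m^*\in E)$ for all $\preceq$-increasing sets $E$. This condition passes to mixtures.

In general, write $X=X^0+t$ with $t=x_n$. Expand $\psi(\lambda;X)=e^{t\tr\lambda}\psi(\lambda;X^0)$ in the $P_\kappa(\lambda)$ by means of (J3). This shows that $\PP_{\lambda,X}$ is obtained from $\PP_{\lambda,X^0}$ by an independent Poisson number of steps of $\Pi$, with mean $t\tr\lambda$. The vector $m$ for $X$ is obtained from the one for $X^0$ by the same number of steps $m\to m+e_J$, where $\PP(J=j)=\lambda_j/\tr\lambda$. It remains to couple one step so that $\kappa\preceq m^*$ is preserved.

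Let $I$ and $I'$ be the rows in which $\kappa$ and $m^*$ grow. Call $p$ \emph{tight} if $T_p(\kappa)=T_p(m^*)$. We show, by descending induction, that
\begin{equation}\label{tight}
\PP(I>p)\le\PP(I'>p)\quad\text{for every tight }p.
\end{equation}
This is trivial for $p=n$ and $p=0$. If $m_p^*>m^*_{p+1}$, the event $I'>p$ says that $J$ lies in a certain set of $n-p$ indices. Its probability is at least $\sum_{i>p}\lambda_i/\tr\lambda$, and Proposition \ref{rate} applies. If $m_p^*=m_{p+1}^*$, the inequalities for $T_{p-1}$ and $T_{p+1}$ give $\kappa_p\le m_p^*=m_{p+1}^*\le\kappa_{p+1}$. These four numbers are then equal. Hence $I\ne p+1$ and $p+1$ is tight, so \eqref{tight} for $p$ follows from \eqref{tight} for $p+1$.

Now generate $I$ and $I'$ as quantiles of one uniform variable, and draw $J$ given $I'$. For tight $p$, $I>p$ implies $I'>p$. For the other $p$, one step cannot violate the inequality.
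\end{proof}

For the upper bound we compare $\kappa$ with $\kappa+1^p$.

\begin{proposition}\label{column}
For $1\le p\le n$,
\[
\EE_{\lambda,X}\prod_{i\le p}\frac{u_i^k}{(h_ik+\kappa_i)_k}\le1.
\]
\end{proposition}

\begin{proof}
Let $\omega$ be positive and nonincreasing. Suppose that $y_0\le y_1$ and that $y_l+1\le y_{l+1}$ for $l\ge1$. Pairing each denominator with the preceding numerator gives
\begin{equation}\label{tel}
\omega(y_0)\prod_{l=1}^r\frac{\omega(y_l+1)}{\omega(y_l)}\ge\omega(y_*),
\end{equation}
where $y_*=y_r+1$ if $r\ge1$, and $y_*=y_0$ if $r=0$.

Put $\kappa^+=\kappa+1^p$ and $a_i=\kappa_i+(n-i)k+1$. The diagram of $\kappa^+$ is obtained by inserting a column of length $p$ after column $\kappa_{p+1}$, where $\kappa_{n+1}=0$. In a row $i\le p$, the values $y_\kappa(s)$ to the left of the new box increase by $1$. All other old values are unchanged. Call the affected values $y_1,y_2,\dots$ from right to left, and let $y_0$ be the value of the new box. Then \eqref{tel} applies with $\omega=\beta$, and $y_*\le a_i-1$. Therefore
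\begin{equation}\label{bplus}
\frac{b_{\kappa^+}}{b_\kappa}\ge\prod_{i\le p}\beta(a_i-1)=\frac{[nk]_{\kappa^+}}{[nk]_\kappa}\prod_{i\le p}\frac1{a_i}.
\end{equation}

Next we show that, for nonnegative variables,
\begin{equation}\label{Pplus}
P_{\kappa^+}(X)\ge x_1\cdots x_p\,P_\kappa(X).
\end{equation}
For $n=p$ this is an equality by (J1). For $n>p$, by (J2) and induction on $n$, it suffices to check that $c_{\kappa^+/\sigma^+}\ge c_{\kappa/\sigma}$. Since $\sigma_{p+1}\le\kappa_{p+1}\le\sigma_p$, the new column is inserted at the same place in both diagrams, and it does not meet $\kappa^+/\sigma^+$. Rows $i>p$ contribute equally to the two coefficients. A row $i\le p$ contributes factors $\omega(y_\sigma(s))$, where $\omega(y)=\beta(y)/\beta(y+\kappa_i-\sigma_i)$. As $\log\beta$ is convex and nonincreasing, $\omega$ is nonincreasing and $\omega\ge1$. Apply \eqref{tel} to the boxes of this row that occur in $c_{\kappa/\sigma}$ and lie to the left of the new column. It shows that the contribution of the row does not decrease, which proves \eqref{Pplus}.

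By \eqref{bplus} and \eqref{Pplus}, $\PP_{\lambda,X}(\kappa^+)\ge\PP_{\lambda,X}(\kappa)\prod_{i\le p}u_i/a_i$. Iterating $K$ times and summing over $\kappa$, we get
\[
\EE_{\lambda,X}\prod_{i\le p}\frac{u_i^K}{(a_i)_K}\le1\qquad(K=1,2,\dots).
\]
Write $k=K+\theta$ with $K\ge1$ an integer and $0\le\theta<1$. H\"older's inequality between $K$ and $K+1$ yields
\[
\EE_{\lambda,X}\prod_{i\le p}\frac{u_i^k}{(a_i)_K\,(a_i+K)^\theta}\le1.
\]
Since $h_ik+\kappa_i=a_i+k-1$, it remains to show that $(a+k-1)_k\ge(a)_K(a+K)^\theta$ for $a\ge1$. By the weighted inequality of the means,
\[
(a+k-1)_K\ge(a+\theta)_K\ge(a)_K^{1-\theta}(a+1)_K^\theta=(a)_K\Bigl(\frac{a+K}a\Bigr)^\theta.
\]
Log-convexity of $\Gamma$ gives $(y)_\theta\ge(y+\theta-1)^\theta$, so $(a+k-1+K)_\theta\ge a^\theta$. Multiplying the two inequalities completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{maink}}

We first bound the quotient \eqref{R}. The function $G(y)=\log(y)_k$ is increasing and concave, and $\log\Phi(m)$ differs from $-\sum_iG(h_ik+m_i)$ by a constant. Take the coupling of Proposition \ref{coupling}. The numbers $G'(h_ik+m_i^*)$ are positive and increase with $i$. Concavity and summation by parts therefore give
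\[
\log\Phi(m^*)-\log\Phi(\kappa)\le\sum_iG'(h_ik+m_i^*)\,(\kappa_i-m_i^*)\le0.
\]
Concavity also shows that exchanging $m_i<m_j$ with $i<j$ does not decrease $\Phi$. Thus $\Phi(\kappa)\ge\Phi(m^*)\ge\Phi(m)$. By independence and Kummer's transformation,
\[
\EE\,\Phi(m)=\prod_ie^{-u_i}M(h_ik,(h_i+1)k;u_i)=\prod_iM(k,(h_i+1)k;-u_i).
\]
In the other direction, bound the factors of $\Phi(\kappa)$ with $i>p$ by $1$ and use Proposition \ref{column}. For $0\le p\le n$ and $x_n>0$ we have obtained
\begin{equation}\label{row}
\prod_{i=1}^nM(k,(h_i+1)k;-u_i)\le\frac{\psi(\lambda,0;X,0)}{\psi(\lambda;X)}\le\prod_{i\le p}\frac{(h_ik)_k}{u_i^k}.
\end{equation}

Now let $\lambda,X\in\overline{\a^+}\subset\R^{n+1}$. Then
\[
F(\lambda;X)=\prod_{j=2}^{n+1}\frac{\psi_{[1,j]}}{e^{\lambda_jx_j}\,\psi_{[1,j-1]}}.
\]
By \eqref{sym}, the $j$-th factor is the quotient in \eqref{row} for the vectors $(\lambda_i-\lambda_j)_{i<j}$ and $(x_i-x_j)_{i<j}$. There $u_i=u_{ij}$ and $h_i=j-i$. The set $\{i<j:u_{ij}\ge\tau\}$ has the form $\{1,\dots,p\}$, and for this $p$ the bounds \eqref{row} extend to the closed chamber by continuity. Their product over $j$ is \eqref{MAINk}.

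For $\lambda=e_1$ and $X=(u,\dots,u,0)$ we have $F=M(k,(n+1)k;-u)\sim(nk)_k\,u^{-k}$ as $u\to\infty$. This gives both optimality statements. Finally, for $n=1$,
\[
F=M(k,2k;-u)=\frac{(k)_k}{u^k}\Bigl(1+\frac{k(1-k)}u+O(u^{-2})\Bigr),
\]
which violates the upper bound when $0<k<1$.\qed

\section{Comparison with the estimate of Graczyk and Sawyer. Best constants}

We return to $k=1$.

\begin{theorem}\label{best}
Let $Q=e^{-\langle\lambda,X\rangle}\psi_\lambda(X)\prod_{i<j}(1+u_{ij})$ on $\overline{\a^+}\times\overline{\a^+}$. For every $n\ge1$,
\[
\inf Q=1,\qquad (5/4)^n\le\frac{\sup Q}{1!\,2!\cdots n!}\le e^{32n}.
\]
\end{theorem}

\begin{proof}
By \eqref{simple}, $Q\ge1$, with equality at $X=0$. For $\lambda=(n,\dots,1,0)$ and $X=2\lambda$, the determinant in \eqref{HC} is a Vandermonde determinant, and
\[
\frac Q{1!\cdots n!}=\prod_{i<j}(1-e^{-2h})\Bigl(1+\frac1{2h^2}\Bigr).
\]
Every factor is at least $1$ because $e^{2h}\ge1+2h^2$. The $n$ factors with $h=1$ exceed $5/4$.

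For the upper bound, \eqref{simple} gives
\[
\frac{Q}{1!\cdots n!}\le\prod_{i<j}\gamma_{ij},\qquad\gamma_{ij}=\frac{1+u_{ij}}{\max(h,u_{ij})}\le1+\frac1{\max(h,u_{ij})}.
\]
For $1\le l\le n$, let $r_l$ be the largest $r\in\{0,\dots,n+1-l\}$ with $u_{l,l+r}\le1$, where $u_{ll}=0$. We split $\sum\log\gamma_{ij}$ into three parts.

The pairs with $u_{ij}\le1$ contribute at most $\sum_l\log(2^{r_l}/r_l!)\le\sum_l(2e-r_l)$. Among the other pairs, those with $u_{ij}\ge h^{3/2}$ contribute at most $n\sum_hh^{-3/2}\le3n$.

Each remaining pair has $u_{ij}<h^{3/2}$ and contributes at most $1/h$. For such a pair put $r=\lfloor h^{1/4}/4\rfloor$. We claim that at least $h/2$ indices $l\in[i,j-1]$ satisfy $r_l\ge r$. This is clear if $r=0$. Otherwise we use $\sqrt{u_{ab}}+\sqrt{u_{bc}}\le\sqrt{u_{ac}}$ for $a<b<c$, which is the Cauchy--Schwarz inequality. It shows that each residue class modulo $r$ contains at most $h^{3/4}$ indices $l\in[i,j-r]$ with $u_{l,l+r}>1$. So at least $h-r-rh^{3/4}\ge h/2$ indices have $r_l\ge r$, as claimed.

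These indices satisfy $h<(4r_l+4)^4$. Charge $2/h^2$ to each of them. A given $l$ is charged by at most $h$ pairs of height $h$, so its total charge is at most $2+8\log(4r_l+4)$. Altogether,
\[
\sum_{i<j}\log\gamma_{ij}\le\sum_{l=1}^n\bigl(2e+5-r_l+8\log(4r_l+4)\bigr)\le32n,
\]
since the summand is largest at $r_l=7$.
\end{proof}

\section{Additional estimates in the complex cases $B_n$ and $C_n$}

The complex types $B_n$ and $C_n$ have the same flat spherical function $\psi^{BC}_\lambda(X)$. It equals $1$ at $X=0$ and is a constant multiple of
\[
\det[2\sinh\lambda_ix_j]\Big/\prod_i\lambda_ix_i\prod_{i<j}(\lambda_i^2-\lambda_j^2)(x_i^2-x_j^2).
\]
Let $\lambda,X\in\R^n$ have nonincreasing nonnegative entries. Put $i'=2n+1-i$, $\lambda_{i'}=-\lambda_i$ and $x_{i'}=-x_i$. Define $u_{ij}$, $\Theta_{ij}$ and $q_{ij}$ from these extended vectors as in Section \ref{complex}; the product $\langle\lambda,X\rangle$ is still taken in $\R^n$. The pairs $i<j\le i'$ label the positive roots of $C_n$, and $j-i$ is their height.

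\begin{theorem}
With $\ell_i=i'-i$ and $v_i=4\lambda_ix_i$, we have for every $n\ge1$
\begin{align*}
e^{-\langle\lambda,X\rangle}\psi_\lambda^{BC}(X)&\ge\prod_{i<j\le i'}L_h(u_{ij})\ \prod_{i=1}^n\frac2{1+M_{\ell_i}(-v_i)^{1/2}},\\
e^{-\langle\lambda,X\rangle}\psi_\lambda^{BC}(X)&\le\prod_{i<j\le i'}U_h(u_{ij})\ \prod_{i=1}^n\frac2{1+M_{\ell_i}(v_i)^{-1/2}}.
\end{align*}
\end{theorem}

\begin{proof}
By continuity we may assume that the extended vectors are strictly decreasing. Let $G_i=[e^{\lambda_lx_m}]_{i\le l,m\le i'}$. This matrix commutes with $l\mapsto l'$. On odd and on even vectors it acts by $[2\sinh\lambda_lx_m]$ and $[2\cosh\lambda_lx_m]$ respectively, with $i\le l,m\le n$. Call their determinants $S_i$ and $K_i$, and put $S_{n+1}=K_{n+1}=1$.

The Schur complement of $G_{i+1}$ in $G_i$ has the form $\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$, with $a-b=S_i/S_{i+1}$ and $a+b=K_i/K_{i+1}$. The numbers $a\det G_{i+1}$ and $b\det G_{i+1}$ are minors of $G_i$, the second after an even permutation of columns. They are positive by \eqref{HC}, and $b^2/a^2=q_{ii'}$ by \eqref{DJ}. Hence $S_1,K_1>0$. Using \eqref{fact} and \eqref{HC} for the second formula, we get
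\[
\frac{S_1}{K_1}=\prod_{i=1}^n\frac{1-\sqrt{q_{ii'}}}{1+\sqrt{q_{ii'}}},\qquad
S_1K_1=\det G_1=e^{2\langle\lambda,X\rangle}\prod_{1\le i<j\le2n}(1-q_{ij}).
\]
By \eqref{sym}, $q_{ij}=q_{j'i'}$. Multiplying and taking the square root,
\[
S_1=e^{\langle\lambda,X\rangle}\prod_{i<j\le i'}(1-q_{ij})\ \prod_{i=1}^n\frac1{1+\sqrt{q_{ii'}}}.
\]
Divide by $\prod_{i<j\le i'}u_{ij}$ and normalize at $X=0$. This gives
\[
e^{-\langle\lambda,X\rangle}\psi_\lambda^{BC}(X)=\prod_{i<j\le i'}\Theta_{ij}\ \prod_{i=1}^n\frac2{1+\sqrt{q_{ii'}}},
\]
and Proposition \ref{local} completes the proof.
\end{proof}

\begin{remark}
Two natural extensions are not proved here. The first is the analogue of \eqref{simple} for $D_n$ and the exceptional systems, with $j-i$ replaced by the height of the root. The second is the upper bound $F\le\prod_{i<j}\min\bigl(1,(hk)_k\,u_{ij}^{-k}\bigr)$ for $k>1$, which would strengthen \eqref{MAINk}.
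\end{remark}

\end{document}
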